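\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Minimax Rates for High-dimensional Panel Data Models with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear panel data models with unrestricted fixed effects, an $s$-sparse coefficient vector and $p$ regressors, all of which may respond to past shocks. Under strict exogeneity the optimal squared estimation error is of order $s\log p/(NT)$. We determine, up to constants, what feedback adds to this rate in both short and long panels.

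Without an identification condition it adds $T^{-2}$, the order of the squared Nickell bias. Under a strong form of the Arellano--Bond rank condition it adds $T^{-2}\min\{1,ps\log p/N^2\}$. Hence a short panel can be strongly identified and yet admit no consistent estimator once $p$ is of order $N^2$, even if only one coefficient is nonzero. The extra term disappears, and $p$ may grow exponentially, if no sparse linear combination of the regressors is close to having uncorrelated increments. Stationary regressors have this property for every $T\geq2$. For fixed $T$ we obtain a dichotomy between the two regimes.

A single convex program attains all these rates. It requires no sparsity of the fixed effects or of the first stage.
\end{abstract}

\maketitle

\section{Introduction}

Empirical panels often offer more candidate regressors than observations, and theory seldom says which of them matter. In a cross section the Lasso of \cite{tib} and the Dantzig selector of \cite{ct} deal with this situation. If $s$ out of $p$ coefficients are nonzero, their squared error is of the order of $s\log p$ divided by the sample size, see \cite{brt}, and this is essentially optimal, see \cite{rwy}. \cite{kock} developed oracle inequalities for the fixed effects model with strictly exogenous regressors, and conjectured that they extend to dynamic panels.

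Strict exogeneity excludes lagged outcomes, as well as any price, policy or input that reacts to earlier shocks. Such feedback makes the within estimator inconsistent in short panels, as shown by \cite{nickell}. With few regressors the remedy is well known. One differences the data and uses lagged regressors as instruments, following \cite{ah} and \cite{ab}, and a rank condition then delivers root-$N$ estimation. We ask what can be achieved with many regressors. The model is
\begin{align}
y_{i,t}=x_{i,t}'\beta^*+\alpha_i+\epsilon_{i,t},\qquad i=1,\dots,N,\quad t=1,\dots,T,\label{model}
\end{align}
where $\beta^*\in\R^p$ has at most $s$ nonzero entries. The fixed effects $\alpha_i$ are unrestricted. The error $\epsilon_{i,t}$ has mean zero given the past and the current regressors, but it may affect all later regressors in an unknown way.

Let $r=s\log p/(NT)$ be the rate under strict exogeneity. We show that the minimax squared error is of order
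\begin{align}
r_0&=r+\frac1{T^2}&&\text{with no identification condition,}\label{r0}\\
r_1&=r+\min\Big\{\frac1{T^2},\frac{r}{\rho^2}\Big\}&&\text{under an own-lag condition of strength }\rho,\label{r1}\\
r_2&=r+\frac1{T^2}\min\Big\{1,\frac{ps\log p}{N^2}\Big\}&&\text{under the Arellano--Bond rank condition.}\label{r2}
\end{align}
The rank condition asks that the change in each sparse linear combination of the regressors can be predicted from the past of \emph{all} regressors. The own-lag condition asks that it can be predicted from the past of \emph{that same combination}. In low dimensions both lead to root-$N$ estimation. In high dimensions they are far apart. More precisely, we
\begin{enumerate}
\item propose one convex program that attains (\ref{r0})--(\ref{r2}) in finite samples, without being told $s$, $\rho$ or which condition holds. The bound (\ref{r0}) covers stationary, integrated and trending regressors alike, and the within estimator does not attain it.
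\item prove matching lower bounds, which hold even for Gaussian data with independent errors of known variance. By (\ref{r2}), an error of the order of the Nickell bias cannot be removed by any method when $ps\log p\geq N^2$, although the model is strongly identified.
\item show that the static rate $r$ does carry over to stationary regressors, for every $T\geq2$, as soon as $N$ exceeds a multiple of $\log p$ and $NT$ a multiple of $s\log p$.
\item establish a dichotomy for short panels. If the assumed serial dependence of the regressors excludes uncorrelated increments, $p$ may grow exponentially in $N$. If it allows all small perturbations of them, consistency requires $ps\log p=o(N^2)$. One additional wave of data can move a model from the second case to the first.
\end{enumerate}

The closest earlier work is \cite{kt}, who extend \cite{kock} to dynamic panels by assuming that the fixed effects are approximately sparse. \cite{sgct} use a related restriction. \cite{bchk} allow arbitrary fixed effects but exclude feedback, and \cite{cfhw} use the Lasso to select among the Arellano--Bond instruments under a sparse first stage. \cite{gt} and \cite{bcchk} analyze Dantzig selectors for general moment conditions, with bounds that depend on how visible an estimation error is in the largest individual moment. To our knowledge none of the minimax rates (\ref{r0})--(\ref{r2}) was known, nor that feedback can impose a polynomial limit on the dimension of a sparse model.

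Several of our ingredients have precedents. That lagged levels are weak instruments for a random walk is central to \cite{bb}. Our lower bound shows that strong instruments can fail as well. It is related to the theory of many instruments for a fixed number of coefficients in \cite{cs} and \cite{ms}, and it uses a rotation invariant prior as in \cite{cham}. The estimator combines the program of \cite{gt} with split-sample instruments as in \cite{ak}. Controlling an indefinite moment matrix through its quadratic form on sparse vectors follows \cite{lw}. The identity (\ref{identity}) behind the bound (\ref{r0}) is a weighted form of the one underlying the variance ratio test of \cite{lm}.

Section \ref{setup} defines the estimator. Section \ref{results} gives the upper and lower bounds, and Section \ref{asym} derives their asymptotic consequences. Section \ref{concl} concludes. The proofs are collected in the appendix.

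\section{Setup and notation}\label{setup}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. The $\ell_1$-, supremum and Frobenius norms are $\|\cdot\|_1$, $\|\cdot\|_\infty$ and $\|\cdot\|_F$. Throughout, $1\leq s\leq p$, $2\leq T\leq p$ and $N\geq2$. Let
\[
\cH=\{h\in\R^p:\|h\|=1,\ \|h\|_1\leq2\sqrt s\},
\]
which contains all $s$-sparse unit vectors.

The increments of the regressors are $d_{i,1}=x_{i,1}$ and $d_{i,t}=x_{i,t}-x_{i,t-1}$ for $t\geq2$. Let $Z_i$ be the $T\times p$ matrix with rows $d_{i,t}'$. For $b\in\R^p$ the vector of differenced residuals $u_i(b)\in\R^T$ has entries
\[
u_{i,1}(b)=0,\qquad u_{i,t}(b)=y_{i,t}-y_{i,t-1}-d_{i,t}'b\quad(t\geq2).
\]
It is free of $\alpha_i$ at $b=\beta^*$. Every strictly upper triangular $T\times T$ matrix $W$ yields a moment condition $E[Z_i'Wu_i(\beta^*)]=0$, and these span the Arellano--Bond conditions. The corresponding Jacobian is, up to sign and scale,
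\[
\Psi_W=T^{-1}E[Z_i'WZ_i]=T^{-1}\sum_{k<t}W_{k,t}E[d_{i,k}d_{i,t}'].
\]
Let $L_\ell$ have ones on the $\ell$th superdiagonal and zeros elsewhere. Let $\cW$ consist of $L_1,\dots,L_{T-1}$ and the strictly upper triangular matrices with a single nonzero entry, equal to one. Thus $|\cW|\leq T^2$, and $\|W\|\leq1$ for $W\in\cW$. The matrices $L_\ell$ pool over time, which matters when $T$ is large.

We also need the tent-shaped weights
\[
w_t=\min\{t-1,T+1-t\}/T,\qquad t=1,\dots,T+1.
\]
Put $w=(w_1,\dots,w_T)'$ and let $W^\circ$ have entries $w_kw_t\mathbf 1\{k<t\}$. Since $w_1=w_{T+1}=0$, the quantity $w'u_i(b)$ is the sum of the residuals in the second half of the sample minus the sum in the first half, divided by $T$.

\subsection{The estimator}

Split the individuals into $I_1=\{1,\dots,\lfloor N/2\rfloor\}$ and its complement $I_2$. For $j=1,2$ define
\[
\hat\Psi_W^{(j)}=\frac1{|I_j|T}\sum_{i\in I_j}Z_i'WZ_i,\qquad g_W(b)=\frac1{|I_2|T}\sum_{i\in I_2}Z_i'Wu_i(b).
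\]
Given $\lambda,\mu>0$, the estimator $\hat\beta$ is any minimizer of $\|b\|_1$ subject to
\begin{align}
&\Big\|\frac1{NT}\sum_{i=1}^NZ_i'W^\circ u_i(b)\Big\|_\infty\leq\lambda,\label{c1}\\
&\frac1N\sum_{i=1}^N\big(w'u_i(b)\big)^2\leq\frac{\mu^2}T,\label{c2}\\
&|v'g_W(b)|\leq\lambda\|v\|\quad\text{for all }W\in\cW\text{ and all columns }v\text{ of }I_p\text{ and of }\hat\Psi_W^{(1)}.\label{c3}
\end{align}
We set $\hat\beta=0$ if no $b$ is feasible. This is a second-order cone program of polynomial size.

The constraints play different roles. The pair (\ref{c1})--(\ref{c2}) controls the error whatever the persistence of the regressors. The columns of $I_p$ in (\ref{c3}) use each lagged increment as an instrument. The columns of $\hat\Psi_W^{(1)}$ combine all lagged increments into instruments fitted on the other half of the sample.

\subsection{Three restricted eigenvalues}

Let $\hat G=(NT)^{-1}\sum_{i,t}w_t^2d_{i,t}d_{i,t}'$. In analogy with the restricted eigenvalue of \cite{brt}, define
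\begin{align*}
\hat\phi&=\min_{h\in\cH}h'\hat Gh,\qquad
\hat\rho=\min_{h\in\cH}\max_{W\in\cW}|h'\hat\Psi_W^{(2)}h|,\qquad
\hat\tau=\min_{h\in\cH}\max_{W\in\cW}\big(\hat\Psi_W^{(1)}h\big)'\big(\hat\Psi_W^{(2)}h\big).
\end{align*}
Finally, let $\hat\Lambda$ be the maximum of $\|\hat\Psi_W^{(1)}v\|$ over $W\in\cW$ and $s$-sparse unit vectors $v$.

\section{Results for the estimator}\label{results}

Our first result involves no probability. A bound is read as infinite if its denominator is not positive.

\begin{theorem}\label{det}
If $\beta^*$ satisfies (\ref{c1})--(\ref{c3}), then $\|\hat\beta-\beta^*\|_1\leq2\sqrt s\|\hat\beta-\beta^*\|$ and
\[
\|\hat\beta-\beta^*\|\leq\min\Big\{\frac{8\lambda\sqrt s}{\hat\phi}+\frac{2\mu}{T\hat\phi^{1/2}},\ \ \frac{4\lambda\sqrt s}{\hat\rho},\ \ \frac{4\lambda\sqrt s\,\hat\Lambda}{\hat\tau}\Big\}.
\]
\end{theorem}

The first bound involves only the ordinary Gram matrix $\hat G$. It therefore requires the regressors to vary over time, but does not require any instrument to be relevant.

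To attach probabilities, let $\cF_{i,t}$ be generated by $\alpha_i$, $x_{i,1},\dots,x_{i,t}$ and $\epsilon_{i,1},\dots,\epsilon_{i,t-1}$, and let it be trivial for $t\leq0$. Fix $\sigma>0$ and an integer $K\geq1$.
\begin{itemize}
\item[A1] The individuals are independent and identically distributed, and
\[
E[\exp(a\epsilon_{i,t})\mid\cF_{i,t}]\leq\exp(\sigma^2a^2/2)\quad\text{for all }a\in\R\text{ and all }t.
\]
\item[A2] For every unit vector $h$ and every $t$,
\[
\text{a) }E\exp\big((h'd_{i,t})^2/K^2\big)\leq2,\qquad
\text{b) }P\big(|h'd_{i,t}|\geq1/K\mid\cF_{i,t-K}\big)\geq1/K.
\]
\end{itemize}
A1 implies $E[\epsilon_{i,t}\mid\cF_{i,t}]=0$. It allows conditional heteroscedasticity and arbitrary feedback. A2a) restricts increments rather than levels, so unit roots are permitted. A2b) is a small-ball condition in the spirit of \cite{sim}. It says that the regressors cannot be forecast exactly $K$ periods ahead, and it leaves room for several lags of the outcome. Neither assumption involves mixing or stationarity. If the regressors contain individual effects of unbounded size, one can replace $x_{i,t}$ by $x_{i,t}-x_{i,1}$ and drop the first period.

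The two identification conditions are as follows.
\begin{itemize}
\item[A3] (Own-lag condition.) For all $h\in\cH$, $\max_{W\in\cW}|h'\Psi_Wh|\geq\rho$.
\item[A4] (Rank condition.) For all $h\in\cH$, $\max_{W\in\cW}\|\Psi_Wh\|\geq\kappa$. Moreover, the stacked vector $(d_{i,1}',\dots,d_{i,T}')'$ satisfies the bound in A2a) for all unit vectors in $\R^{pT}$.
\end{itemize}
A3 says that the increments of the scalar series $h'x_{i,t}$ are serially correlated. For fixed $T$, A4 is the Arellano--Bond rank condition in quantitative form, and its second part follows from A2a) after enlarging $K$. For large $T$ and stationary Gaussian increments, that part amounts to a bounded spectral density.

Let $\cP_0$ be the set of laws satisfying (\ref{model}), A1 and A2 with an $s$-sparse $\beta^*$. Let $\cP_1$ and $\cP_2$ be its subsets satisfying A3 and A4, respectively. Recall the rates (\ref{r0})--(\ref{r2}).

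\begin{theorem}\label{upper}
Choose $\lambda=18K\sigma\sqrt{\log p/(NT)}$ and $\mu=3\sigma$. There is a constant $C$, depending only on $K$, such that the following holds if $N\geq C\log p$ and $NT\geq Cs\log p$. With probability at least $1-Cp^{-2}$,
\[
\|\hat\beta-\beta^*\|^2\leq
\begin{cases}
C\sigma^2r_0&\text{for every law in }\cP_0,\\
C\sigma^2r_1&\text{for every law in }\cP_1,\\
C\sigma^2\kappa^{-4}r_2&\text{for every law in }\cP_2.
\end{cases}
\]
\end{theorem}

The term $T^{-2}$ in $r_0$ is not what the within transformation delivers under these assumptions. Take a single regressor $x_{i,t}=v_{i,t}+T^{-1/2}\sum_{k<t}\epsilon_{i,k}$, with all $v_{i,t}$ and $\epsilon_{i,t}$ independent standard normal. As $N\to\infty$, the bias of the within estimator is the ratio of
\[
E\sum_t(x_{i,t}-\bar x_i)\epsilon_{i,t}=-\frac{T-1}{2\sqrt T}\qquad\text{to}\qquad E\sum_t(x_{i,t}-\bar x_i)^2\leq2T.
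\]
Its square is therefore at least $1/(64T)$.

When $\rho$ is bounded away from zero, $r_1$ is of the same order as the static rate $r$. The next result shows that this covers the standard dynamic models.

\begin{proposition}\label{stat}
Assume A2 and $E(h'x_{i,t})^2\leq V$ for all $t$ and all unit vectors $h$. Then A3 holds with a constant $\rho>0$ depending only on $K$ and $V$ in each of the following cases.
\begin{enumerate}
\item $T\geq16K^3V$.
\item $E(h'x_{i,2})^2\leq E(h'x_{i,1})^2$ for all $h$, as for covariance stationary regressors.
\end{enumerate}
\end{proposition}

We now show that no estimator improves on Theorem \ref{upper}.

\begin{theorem}\label{lower}
Fix $\gamma\in(0,1)$. There are positive constants $c,\kappa_0,K_0,p_0$, depending only on $\gamma$, with the following property. Let $K\geq K_0$, $0<\rho\leq1/2$ and $0<\kappa\leq\kappa_0$. Let $p\geq p_0$ be even and $s\leq p^\gamma$. Then, for all $N$ and $T$, every estimator $\tilde\beta$ satisfies
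\[
\sup_{P\in\cP_j}P\big(\|\tilde\beta-\beta^*\|^2\geq c\sigma^2r_j\big)\geq\tfrac12,\qquad j=0,1,2.
\]
This remains true if the supremum is restricted to jointly Gaussian laws with independent $N(0,\sigma^2)$ errors, for which A3 (if $j=1$) or A4 (if $j=2$) holds for all unit vectors $h$.
\end{theorem}

Together, Theorems \ref{upper} and \ref{lower} identify $r_0$, $r_1$ and $r_2$ as minimax rates, the last one for fixed $\kappa$. Because the errors in the lower bound are homoscedastic and independent, the additional moment conditions of \cite{as} cannot help. The large-$T$ bias corrections of \cite{hk} and \cite{dj} rely on stationarity. Theorem \ref{lower} shows that when $ps\log p\geq N^2$ the rank condition cannot replace that assumption.

The reason for the lower bound can be described briefly. If $x_{i,t}'\beta^*$ is a random walk, its effect on the outcome can be cancelled exactly by feedback together with a correlated fixed effect. The signal can then be recovered only from other regressors that predict its increments. In our construction such regressors exist and are strong instruments in every period. However, the relevant linear combination of them points in an unknown direction, and the cost of learning that direction is polynomial in $p$.

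For $T=2$ the differenced model is a linear regression with $p$ endogenous regressors and $p$ instruments. Theorem \ref{lower} therefore also applies to sparse instrumental variables regression. A sparse coefficient vector and a well conditioned Jacobian do not suffice for consistency there unless $ps\log p=o(N^2)$.

\section{Asymptotic properties}\label{asym}

Consider first short panels. For a unit vector $h$, let $M(h)$ be the $T\times T$ matrix with entries $E[(h'd_{i,k})(h'd_{i,t})]$. Knowledge about the serial dependence of the regressors can be expressed by a compact set $\cM$ of symmetric $T\times T$ matrices. Let $\cP(\cM)$ contain the laws in $\cP_2$ with $M(h)\in\cM$ for all unit vectors $h$.

\begin{corollary}\label{dich}
Fix $T\geq2$, $\cM$ and $\gamma\in(0,1)$. Let $N,p\to\infty$ with $p$ even, $s\leq p^\gamma$ and $s\log p=o(N)$.
\begin{enumerate}
\item If $\cM$ contains no diagonal matrix, then $\|\hat\beta-\beta^*\|^2=O_P(\sigma^2s\log p/N)$ uniformly over $\cP(\cM)$.
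\item Suppose the interior of $\cM$ contains a positive definite diagonal matrix. For every sufficiently large fixed $K$ and sufficiently small fixed $\kappa$, the minimax squared error over $\cP(\cM)$ is of order
\[
\sigma^2\Big(\frac{s\log p}N+\min\Big\{1,\frac{ps\log p}{N^2}\Big\}\Big).
\]
In particular, a uniformly consistent estimator exists if and only if $ps\log p=o(N^2)$.
\end{enumerate}
\end{corollary}

For example, suppose all that is known is that $1\leq E(h'd_{i,t})^2\leq2$ and $E(h'x_{i,T})^2\leq V$ for unit vectors $h$. Since $E(h'x_{i,T})^2$ is the sum of the entries of $M(h)$, part (1) applies when $T>V$ and part (2) when $T<V$. With $s$ fixed, consistency is possible for $\log p=o(N)$ in the first case, and only for $p\log p=o(N^2)$ in the second.

For long panels we use the growth rates of \cite{kock}.

\begin{corollary}\label{long}
Let $T\asymp N^{a_1}$, $\log p\asymp N^{a_2}$ and $s\asymp N^{a_3}$, where $a_1>0$, $0<a_2<1$, $a_3\geq0$ and $a_2+a_3<1+a_1$. Then $\hat\beta$ is uniformly consistent over $\cP_0$. For fixed $K$ and $\kappa$ and even $p$ as in Theorem \ref{lower}, the minimax squared error over both $\cP_0$ and $\cP_2$ is of order
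\[
\sigma^2\big(N^{a_2+a_3-1-a_1}+N^{-2a_1}\big).
\]
This equals the static rate if and only if $a_1+a_2+a_3\geq1$.
\end{corollary}

For comparison, the consistency theorem of \cite{kock} for the static model requires $9a_2+2a_3<1$, though under coordinatewise tail conditions that are weaker than A2.

\section{Conclusion}\label{concl}

We have determined when the oracle rate for sparse panel regressions survives feedback and unrestricted fixed effects. It survives when the regressors are informative about their own future changes, and when $T$ is at least of order $N/(s\log p)$. Otherwise there is an additional error of the order of the Nickell bias. A rank condition reduces this error only if $ps\log p$ is small relative to $N^2$.

Some questions remain. Our bounds on $\cP_2$ do not match in their dependence on $\kappa$, so they do not settle the case of weak instruments. Corollary \ref{dich} does not cover sets $\cM$ whose diagonal members all lie on the boundary. The tuning parameters require upper bounds on $\sigma$ and $K$. It would be useful to justify a data driven choice, as \cite{clc} do for the Lasso in a cross section.

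\section{Appendix}

The constants $c$ and $C$ may change from line to line. In the upper bounds they depend only on $K$. We use four standard facts. The first three can be found in Lemma 5.2, Proposition 5.16 and Corollary 5.35 of \cite{ver}, and the last is Fano's inequality, see \cite{tsy}.
\begin{itemize}
\item[(F1)] The unit sphere of $\R^k$ has an $a$-net with at most $(1+2/a)^k$ points. The norm of a bilinear form is at most twice its maximum over a pair of $1/4$-nets.
\item[(F2)] If $X_1,\dots,X_n$ are independent and identically distributed with $E\exp(|X_1|/b)\leq2$, then $|\bar X-EX_1|\leq Cb(\sqrt{x/n}+x/n)$ with probability at least $1-2e^{-x}$.
\item[(F3)] For $n\leq m$, the smallest singular value of an $n\times m$ standard Gaussian matrix is at least $\sqrt m-\sqrt n-x$ with probability at least $1-2e^{-x^2/2}$.
\item[(F4)] Let $J\geq16$, and suppose $\KL(P_j\|Q)\leq\frac14\log J$ for $j=1,\dots,J$ and some probability measure $Q$. Then every test between $P_1,\dots,P_J$ has average error probability at least $1/2$.
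\end{itemize}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{det}]
Put $h=\hat\beta-\beta^*$ and let $S$ be the support of $\beta^*$. From $\|\hat\beta\|_1\leq\|\beta^*\|_1$ we get $\|h_{S^c}\|_1\leq\|h_S\|_1$, hence $\|h\|_1\leq2\sqrt s\|h\|$. We may assume $h\neq0$, so that $h/\|h\|\in\cH$.

The vectors $u_i(\beta^*)-u_i(\hat\beta)$ and $Z_ih$ agree except in their first entry. That entry is ignored by $w'$ and by every strictly upper triangular $W$. Since both $\beta^*$ and $\hat\beta$ satisfy (\ref{c1}) and (\ref{c2}),
\[
\Big|\frac1{NT}\sum_ih'Z_i'W^\circ Z_ih\Big|\leq2\lambda\|h\|_1,\qquad
\frac1{NT}\sum_i(w'Z_ih)^2\leq\frac{4\mu^2}{T^2}.
\]
Every $z\in\R^T$ satisfies
\begin{align}
\sum_{t=1}^Tw_t^2z_t^2=(w'z)^2-2z'W^\circ z.\label{identity}
\end{align}
Taking $z=Z_ih$ and averaging gives
\[
\hat\phi\|h\|^2\leq h'\hat Gh\leq4\mu^2/T^2+8\lambda\sqrt s\|h\|,
\]
which implies the first bound.

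Next, $\hat\Psi_W^{(2)}h=g_W(\beta^*)-g_W(\hat\beta)$. The columns of $I_p$ in (\ref{c3}) thus give $|h'\hat\Psi_W^{(2)}h|\leq2\lambda\|h\|_1$. The columns of $\hat\Psi_W^{(1)}$ give $(\hat\Psi_W^{(1)}h)'(\hat\Psi_W^{(2)}h)\leq2\lambda\hat\Lambda\|h\|_1$. Maximizing over $W$ yields the other two bounds.
\end{proof}

By A2a) and Jensen's inequality, every unit vector $v$ satisfies
\begin{align}
E\exp\big(\|Z_iv\|^2/(K^2T)\big)\leq2.\label{jensen}
\end{align}
Hence, for any set $I$ of individuals,
\begin{align}
P\Big(\sum_{i\in I}\|Z_iv\|^2>2K^2NT\Big)\leq2^Ne^{-2N}\leq e^{-N}.\label{norm}
\end{align}

\begin{lemma}\label{feas}
Assume A1, A2a) and $N\geq5\log p$. With $\lambda$ and $\mu$ as in Theorem \ref{upper}, $\beta^*$ satisfies (\ref{c1})--(\ref{c3}) with probability at least $1-10p^{-2}$.
\end{lemma}

\begin{proof}
Fix a unit vector $v$ and a strictly upper triangular $W$. Put $f_i=Z_iv$ and $z_{i,t}=\sum_{k<t}W_{k,t}f_{i,k}$, with $z_{i,T+1}=0$. Summation by parts gives
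\[
v'Z_i'Wu_i(\beta^*)=\sum_{t=1}^Tq_{i,t}\epsilon_{i,t},\qquad q_{i,t}=z_{i,t}-z_{i,t+1},
\]
and $q_{i,t}$ is $\cF_{i,t}$-measurable. For $W\in\cW$ we have $\|q_i\|\leq2\|f_i\|$. For $W=W^\circ$,
\[
q_{i,t}=(w_t-w_{t+1})\sum_{k<t}w_kf_{i,k}-w_tw_{t+1}f_{i,t}.
\]
Since $|w_t-w_{t+1}|\leq1/T$ and $w_t\leq1/2$, this gives $\|q_i\|\leq\|f_i\|$. In both cases (\ref{norm}) shows that $\sum_{i\in I}\|q_i\|^2\leq8K^2NT$ except with probability $e^{-N}$.

Order the pairs $(i,t)$ lexicographically. By A1, the partial sums of $aq_{i,t}\epsilon_{i,t}-a^2\sigma^2q_{i,t}^2/2$ exponentiate to a supermartingale for every $a\in\R$. Markov's inequality then yields
\[
P\Big(\Big|\sum_{i\in I}\sum_tq_{i,t}\epsilon_{i,t}\Big|>K\sigma\sqrt{80NT\log p}\Big)\leq2p^{-5}+e^{-N}\leq3p^{-5}.
\]
For (\ref{c3}) we apply this with $I=I_2$, conditionally on the individuals in $I_1$. Note that $|I_2|\geq N/2$ and $2\sqrt{80}<18$. There are at most $3p^3$ linear constraints in (\ref{c1}) and (\ref{c3}), so all hold with probability at least $1-9p^{-2}$.

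Finally, $w'u_i(\beta^*)=\sum_t(w_t-w_{t+1})\epsilon_{i,t}$ has moment generating function at most $\exp(a^2\sigma^2/(2T))$. Therefore $E\exp\big(T(w'u_i(\beta^*))^2/(4\sigma^2)\big)\leq\sqrt2$, and (\ref{c2}) fails with probability at most $2^{N/2}e^{-9N/4}\leq p^{-5}$.
\end{proof}

\begin{lemma}\label{re}
Under the conditions of Theorem \ref{upper}, every law in $\cP_0$ satisfies $\hat\phi\geq c$ with probability at least $1-2p^{-2}$.
\end{lemma}

\begin{proof}
The periods with $w_t\geq1/4$ form an interval of at least $T/4$ integers. Keeping every $K$th of them, for each individual, leaves $n\geq NT/(4K)$ pairs $(i,t)$.

Fix a unit vector $h$ and let $X$ count the retained pairs with $|h'd_{i,t}|\geq1/K$. Successive conditioning and A2b) give $Ee^{-X}\leq e^{-n/(2K)}$, so $P(X\leq n/(4K))\leq e^{-n/(4K)}$. With $c_1=1/(16K^2)$ it follows that
\begin{align}
P(h'\hat Gh<c_1^2)\leq e^{-c_1NT}.\label{point}
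\end{align}
By (\ref{norm}), $\max_j\hat G_{j,j}\leq K^2$ except with probability $pe^{-N}\leq p^{-2}$. On this event, every $k$-sparse $v$ satisfies $(v'\hat Gv)^{1/2}\leq K\sqrt k\|v\|$.

Let $k=\min\{p,\lceil32K^2s/c_1^2\rceil\}$. On each support of size $k$ take a $c_1/(2K\sqrt k)$-net of the unit sphere. These nets have at most $e^{Ck\log p}$ points in total. By (\ref{point}) and $NT\geq Cs\log p$, outside a further event of probability $p^{-2}$,
\begin{align}
v'\hat Gv\geq c_1^2\|v\|^2/4\quad\text{for all $k$-sparse }v.\label{sparse}
\end{align}
If $k=p$ we are done. Otherwise we use Maurey's sampling argument, as in \cite{oli}. Given $h\in\cH$, let $\tilde h$ be the average of $k$ independent vectors, each equal to $\|h\|_1\mathrm{sign}(h_j)$ times the $j$th coordinate vector with probability $|h_j|/\|h\|_1$. Then $\tilde h$ is $k$-sparse and has mean $h$. Taking expectations over $\tilde h$ only, (\ref{sparse}) gives
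\[
c_1^2/4\leq E\,\tilde h'\hat G\tilde h\leq h'\hat Gh+K^2\|h\|_1^2/k\leq h'\hat Gh+c_1^2/8.\qedhere
\]
\end{proof}

From now on write $\varepsilon=\sqrt{s\log p/N}$.

\begin{lemma}\label{bil}
Let $B_1,\dots,B_n$ be independent and identically distributed $p\times p$ matrices, with $n\geq N/3$ and $\varepsilon\leq1$. Suppose $E\exp(|u'B_1v|/b)\leq2$ for all $s$-sparse unit vectors $u,v$. Then, with probability at least $1-p^{-4}$,
\[
|u'(\bar B-EB_1)v|\leq Cb\varepsilon\quad\text{for all }u,v\in\cH.
\]
\end{lemma}

\begin{proof}
Take a $1/4$-net on each support of size $s$. There are at most $(9p)^{2s}$ pairs of net points. Facts (F1) and (F2), with $x=Cs\log p$, give the bound for all $s$-sparse unit vectors.

Split $h\in\cH$ into successive blocks $h^{(1)},h^{(2)},\dots$ of $s$ coordinates, in decreasing order of magnitude. Then $\|h^{(l+1)}\|\leq\|h^{(l)}\|_1/\sqrt s$, so $\sum_l\|h^{(l)}\|\leq3$. The bound extends to $\cH$ at the cost of a factor $9$.
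\end{proof}

Let $\|W\|\leq1$ and let $F$ be a fixed matrix. By (\ref{jensen}), Lemma \ref{bil} applies to
\begin{align}
B_i=F'Z_i'WZ_i/T\quad\text{with}\quad b=K^2\max\{\|Fu\|:u\text{ an $s$-sparse unit vector}\}.\label{B}
\end{align}
Also $\|T^{-1}E[Z_i'WZ_i]\|\leq K^2$. In particular, $\rho$ and $\kappa$ are at most $K^2$.

\begin{proof}[Proof of Theorem \ref{upper}]
Note that $\lambda^2s=C\sigma^2r$. The bound for $\cP_0$ follows from Theorem \ref{det} and Lemmas \ref{feas} and \ref{re}.

For $\cP_1$ it remains to prove the bound $C\sigma^2r/\rho^2$. If $\varepsilon>c\rho$, then $r/\rho^2>c^2/T$, and the claim follows from the bound for $\cP_0$. Suppose $\varepsilon\leq c\rho$ with $c$ small. Apply Lemma \ref{bil} to (\ref{B}) with $F=I_p$, for each of the at most $p^2$ matrices in $\cW$. This gives $\hat\rho\geq\rho-C\varepsilon\geq\rho/2$, and Theorem \ref{det} applies.

For $\cP_2$ put $\Lambda=\sqrt{1+p/(NT)}$. Since $r\Lambda^2=r+ps\log p/(NT)^2$, it remains to prove the bound $C\sigma^2\kappa^{-4}r\Lambda^2$. If $\varepsilon\Lambda>c\kappa^2$, then $\kappa^{-4}r\Lambda^2>c^2/T$, and the bound for $\cP_0$ again suffices. So assume $\varepsilon\Lambda\leq c\kappa^2$ with $c$ small.

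Let $Z$ stack the matrices $Z_i$, $i\in I_1$. For unit vectors $a=(a_i)_{i\in I_1}$ and $v$, the Cauchy--Schwarz inequality gives
\[
(a'Zv)^2\leq\sum_{i:\,a_i\neq0}(a_i'Z_iv)^2/\|a_i\|^2.
\]
The second part of A4 then yields $E\exp((a'Zv)^2/K^2)\leq2^N$. By (F1) and a union bound, $\|Z\|\leq C\sqrt{NT+p}$ except with probability $e^{-2p}$. Lemma \ref{bil}, with $F=I_p$ and $W=I_T$, gives $\|Zv\|^2\leq CNT$ for all $s$-sparse unit $v$. Consequently
\[
\hat\Lambda\leq\max_v\frac{\|Z\|\,\|Zv\|}{|I_1|T}\leq C\Lambda.
\]
Now decompose
\[
\big(\hat\Psi_W^{(1)}h\big)'\big(\hat\Psi_W^{(2)}h\big)
=\|\Psi_Wh\|^2+(\Psi_Wh)'\big(\hat\Psi_W^{(1)}-\Psi_W\big)h+\big(\hat\Psi_W^{(1)}h\big)'\big(\hat\Psi_W^{(2)}-\Psi_W\big)h.
\]
Apply Lemma \ref{bil} to the second term with $F=\Psi_W$. Apply it to the third term with $F=\hat\Psi_W^{(1)}$, conditionally on the individuals in $I_1$. With probability at least $1-Cp^{-2}$, both terms are at most $C\varepsilon\Lambda$ in absolute value, for all $W\in\cW$ and $h\in\cH$. Hence $\hat\tau\geq\kappa^2/2$, and Theorem \ref{det} completes the proof.
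\end{proof}

\begin{proof}[Proof of Proposition \ref{stat}]
Fix a unit vector $h$. Put $z_t=h'd_{i,t}$ for $1\leq t\leq T$ and $z_t=0$ otherwise. By A2b), $Ez_t^2\geq K^{-3}$ for $1\leq t\leq T$.

In case (1) let $k=\lceil16K^3V\rceil\leq T$. Then
\[
\sum_{j=1-k}^{T-1}(z_{j+1}+\dots+z_{j+k})^2=k\sum_tz_t^2+2\sum_{\ell=1}^{k-1}(k-\ell)\sum_tz_tz_{t+\ell}.
\]
The left side has at most $2T$ terms, each with expectation at most $4V$. Taking expectations and dividing by $T$ gives
\[
8V\geq kK^{-3}-k^2\max_\ell|h'\Psi_{L_\ell}h|.
\]
So A3 holds with $\rho=1/(2K^3k)$.

In case (2), $E(z_1+z_2)^2\leq Ez_1^2$ gives $Ez_1z_2\leq-K^{-3}/2$. The matrix whose only nonzero entry is in position $(1,2)$ shows that A3 holds with $\rho=1/(2K^3T)$. This suffices when $T<k$, and case (1) covers $T\geq k$.
\end{proof}

\subsection{Lower bounds}

By rescaling we take $\sigma=1$. We describe one individual and drop the index $i$. The first lemma shows that the effect of a random walk can be hidden completely.

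\begin{lemma}\label{base}
Let $\nu_1,\dots,\nu_T\in(0,\bar\nu]$, and let $\beta\in\R^m$ have norm $\delta$, where $\bar\nu\delta^2T^2\leq1/4$. There are jointly Gaussian centered variables $\alpha,\epsilon_1,\dots,\epsilon_T\in\R$ and $\xi_1,\dots,\xi_T\in\R^m$ such that $(\alpha,\epsilon_1,\dots,\epsilon_T)$ is standard normal, the $\xi_k$ are independent $N(0,\nu_kI_m)$, and
\begin{align}
E[\xi_k\alpha]=-\nu_k\beta,\qquad E[\xi_k\epsilon_t]=\nu_k\beta\,\mathbf 1\{t<k\}.\label{cov}
\end{align}
They have the following properties.
\begin{enumerate}
\item The covariance matrix of $\alpha$, the $\epsilon_t$ and the $\nu_k^{-1/2}\xi_k$ has all its eigenvalues in $[1/2,3/2]$.
\item $\epsilon_t$ is independent of $(\alpha,\epsilon_1,\dots,\epsilon_{t-1},\xi_1,\dots,\xi_t)$.
\item The vector $y$ with entries $y_t=\beta'(\xi_1+\dots+\xi_t)+\alpha+\epsilon_t$ is independent of $\xi=(\xi_1,\dots,\xi_T)$. Its covariance matrix depends on $\beta$ only through $\delta$, and its eigenvalues are at least $3/4$.
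\end{enumerate}
\end{lemma}

\begin{proof}
The cross-covariance between $(\nu_k^{-1/2}\xi_k)_k$ and $(\alpha,\epsilon_1,\dots,\epsilon_T)$ has squared Frobenius norm $\delta^2\sum_kk\nu_k\leq1/4$. This proves existence and (1). Property (2) is immediate from (\ref{cov}). Next,
\[
E[\xi_ky_t]=\nu_k\beta\big(\mathbf 1\{k\leq t\}-1+\mathbf 1\{t<k\}\big)=0,
\]
so $y$ is independent of $\xi$. Computing the covariance of $\alpha+\epsilon_t=y_t-\beta'(\xi_1+\dots+\xi_t)$ therefore gives
\[
\Cov(y_k,y_t)=1+\mathbf 1\{k=t\}-\delta^2\sum_{l\leq\min(k,t)}\nu_l.
\]
The matrix that is subtracted is positive semidefinite with trace at most $1/4$. This proves (3).
\end{proof}

The second lemma measures how much an unknown rotation conceals.

\begin{lemma}\label{rot}
For an $n\times m$ matrix $A$, let $P_A$ be the law of $AO'+G$. Here $O$ is uniformly distributed on the orthogonal group of $\R^m$, and $G$ is an independent standard Gaussian matrix. Then $\KL(P_A\|P_B)\leq\|A-B\|_F^2/2$. If $n\leq m$ and the smallest eigenvalue of $BB'$ is at least $a>0$, then also
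\[
\KL(P_A\|P_B)\leq\|AA'-BB'\|_F^2/(2a).
\]
\end{lemma}

\begin{proof}
For any orthogonal $R$ we have $P_A=P_{AR}$. Conditioning on $O$ and using the joint convexity of $\KL$ gives $\KL(P_A\|P_B)\leq\|AR-B\|_F^2/2$. The choice $R=I_m$ proves the first claim.

For the second, write $A=\bar AU$ and $B=\bar BV$, where $\bar A=(AA')^{1/2}$, $\bar B=(BB')^{1/2}$, and $U,V$ have orthonormal rows. Choose $R$ with $UR=V$, so that $\|AR-B\|_F=\|\bar A-\bar B\|_F$. Let $(a_j,f_j)$ and $(b_l,g_l)$ be orthonormal eigenpairs of $\bar A$ and $\bar B$. Then
\[
f_j'(\bar A^2-\bar B^2)g_l=(a_j+b_l)\,f_j'(\bar A-\bar B)g_l,\qquad a_j+b_l\geq\sqrt a.
\]
Summing the squares over $j$ and $l$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Constants now depend only on $\gamma$ and, in Step 3, on positive lower and upper bounds for the $\nu_t$.

\emph{Step 0: a packing.} Let $m\in\{p/2,p\}$. Form $s$ disjoint blocks of $q=\lfloor m/s\rfloor$ coordinates, and consider the $q^s$ vectors with one entry equal to $s^{-1/2}$ in each block. At most $2^sq^{s/2}$ of them differ from a given one in at most $s/2$ blocks. A greedy choice thus gives $J\geq(q/4)^{s/2}$ unit vectors that are $s$-sparse and at mutual distance at least one. For $p\geq p_0$ we have $J\geq16$ and $\log J\geq cs\log p$.

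Multiply these vectors by $\delta$, and let $P_\beta$ be the law of the data attached to the resulting vector $\beta$. By (F4), if some $Q$ satisfies
\begin{align}
\KL(P_\beta\|Q)\leq\tfrac14\log J\quad\text{for all these }\beta,\label{fano}
\end{align}
then any estimator has error at least $\delta/2$ with probability at least $1/2$ under some $P_\beta$. If $P_\beta$ is a mixture, the same holds under one of its components. Each $r_j$ is a sum of two terms, and it suffices to treat them separately.

\emph{Step 1: the term $r$.} Let $m=p$ and $\alpha=0$, and let all $x_t$ and $\epsilon_t$ be independent standard normal. A1 and A2 hold for large $K$. Since $\Psi_{L_1}=-(1-1/T)I_p$, so do A3 and A4 for $\rho,\kappa\leq1/2$. Let $Q$ be the law at $\beta=0$. Then $\KL(P_\beta\|Q)=NT\delta^2/2$, and (\ref{fano}) holds for $\delta^2=cr$.

\emph{Step 2: the second terms of $r_0$ and $r_1$.} Apply Lemma \ref{base} with $m=p$ and $\nu_t=1$. For $a\in[0,1]$, let the regressors and the outcome be
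\[
x_t=\xi_1+\dots+\xi_t+a\xi_t,\qquad\tilde y_t=x_t'\beta+\alpha+\epsilon_t=y_t+a\beta'\xi_t.
\]
The vectors $x_1,\dots,x_t$ and $\xi_1,\dots,\xi_t$ determine each other, so A1 follows from Lemma \ref{base}(2). With $\xi_0=0$, the increments are $d_t=(1+a)\xi_t-a\xi_{t-1}$, and they have bounded covariance. By Lemma \ref{base}(1), $h'd_t$ is Gaussian given $\cF_{t-1}$, with variance at least $1/2$ for unit $h$. This gives A2 for large $K$. Moreover $\Psi_{L_1}=-(1-1/T)a(1+a)I_p$, so A3 holds for all unit vectors when $a=2\rho$.

Observing $(x,\tilde y)$ is equivalent to observing $(\xi,\tilde y)$. Let $Q$ be the law of $N$ copies of $(\xi,y)$, which is the same for all $\beta$ of norm $\delta$. By Lemma \ref{base}(3),
\[
\KL(P_\beta\|Q)\leq\tfrac23NTa^2\delta^2.
\]
For $\cP_0$ take $a=0$ and $\delta=1/(2T)$. For $\cP_1$ take $a=2\rho$ and $\delta^2=c\min\{T^{-2},r/\rho^2\}$. In both cases (\ref{fano}) holds.

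\emph{Step 3: the second term of $r_2$.} We allow general $\nu_t$ for use in Corollary \ref{dich}. For the theorem take $\nu_t=1$. Apply Lemma \ref{base} with $m=p/2$ and $\delta\leq c/T$. Put $\xi_0=0$, $\omega_T=0$ and
\[
\pi_t=\alpha+\epsilon_t,\qquad\omega_t=\xi_{t+1}-\nu_{t+1}\pi_t\beta\quad(t<T).
\]
Let $\zeta_1,\dots,\zeta_T$ be standard normal in $\R^m$ and independent of everything else. Given an orthogonal $m\times m$ matrix $O$, common to all individuals, and a small $\eta>0$, define the increments of the regressors by
\[
d_t=\begin{pmatrix}\xi_t\\ \chi_t\end{pmatrix},\qquad\chi_t=\nu_t^{1/2}\zeta_t+\eta\xi_{t-1}+\eta O\omega_t.
\]
Let $\beta^*=(\beta',0')'$, so that the outcome is the vector $y$ of Lemma \ref{base}.

We first check that this law belongs to $\cP_2$ for every $O$. By (\ref{cov}), for $k<T$ and $t\geq k$,
\[
E[\omega_k\epsilon_t]=\nu_{k+1}\beta\big(\mathbf 1\{t\leq k\}-\mathbf 1\{t=k\}\big)=0.
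\]
Together with Lemma \ref{base}(2), this shows that $\epsilon_t$ is independent of $\cF_t$, which gives A1.

Since $\delta\sqrt{T+1}\leq C$, the linear map from $(\alpha,\epsilon,\xi)$ to $(\omega_t)_t$ has norm at most $C$. By Lemma \ref{base}(1), the covariance matrix of $(\alpha,\epsilon,\xi,\chi)$ therefore has all its eigenvalues in $[c,C]$. In particular, the conditional variance of $h'd_t$ given $\cF_{t-1}$ is at least $c$ for unit $h$. This gives A2 and the second part of A4 for large $K$. The same norm bound shows that, for all unit $h$,
\begin{align}
\|M(h)-\mathrm{diag}(\nu_1,\dots,\nu_T)\|\leq C\eta.\label{near}
\end{align}

By (\ref{cov}), $E[\pi_t\xi_{t+1}]=0$ and $E[\pi_{t+1}\xi_t]=-\nu_t\beta$. Direct calculation then gives, for $t<T$,
\[
E[d_td_{t+1}']=\eta\begin{pmatrix}0&\nu_tI_m\\ \nu_{t+1}O&0\end{pmatrix}+R_t,\qquad\|R_t\|\leq C(\eta\delta^2+\eta^2).
\]
Summing over $t$ shows that the smallest singular value of $\Psi_{L_1}$ is at least $c\eta$ when $\delta$ and $\eta$ are small. For $\kappa\leq\kappa_0$, A4 thus holds for all unit vectors with $\eta=\kappa/c$.

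It remains to bound the divergence. Let $P_\beta$ be the law of the whole panel when $O$ is drawn uniformly at random. Let $Q$ be defined in the same way, except that $\omega_t$ is replaced by $\xi_{t+1}$ for $t<T$. By Lemma \ref{base}(3), the variables $(\xi_i,y_i)_{i\leq N}$ have the same law under every $P_\beta$ and under $Q$, and they are independent of $O$. We condition on them. The vectors $\chi_{i,T}$ then carry no information.

Let $n=N(T-1)$, and stack the rows $\nu_t^{-1/2}(\chi_{i,t}-\eta\xi_{i,t-1})'$, $t<T$, into an $n\times m$ matrix. In the notation of Lemma \ref{rot}, its conditional law is $P_{\eta\Xi}$ under $Q$ and $P_{\eta\Omega}$ under $P_\beta$, where
\[
\Omega=\Xi-\theta\beta'.
\]
Here $\Xi$ has rows $\nu_t^{-1/2}\xi_{i,t+1}'$, and $\theta$ has entries $\nu_t^{-1/2}\nu_{t+1}\pi_{i,t}$. Note that $\pi_{i,t}=y_{i,t}-\beta'(\xi_{i,1}+\dots+\xi_{i,t})$ is a function of the conditioning variables. Thus
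\[
\KL(P_\beta\|Q)=E\,\KL(P_{\eta\Omega}\|P_{\eta\Xi}).
\]
The entries of $\theta$ and $\Xi\beta$ are centered Gaussian, with variances at most $C$ and $C\delta^2$. Hence $E\|\theta\|^4\leq Cn^2$ and $E\|\Xi\beta\|^4\leq Cn^2\delta^4$. The first part of Lemma \ref{rot} gives $\KL(P_\beta\|Q)\leq C\delta^2n$.

Now let $n\leq m/16$. By (F3), the smallest eigenvalue of $\Xi\Xi'$ is at least $cm$ except with probability $2e^{-m/32}$. Furthermore,
\[
\|\Omega\Omega'-\Xi\Xi'\|_F\leq2\|\Xi\beta\|\,\|\theta\|+\delta^2\|\theta\|^2,
\]
and the right side has second moment at most $C\delta^2n^2$. Use the second part of Lemma \ref{rot} when the eigenvalue bound holds. On the complement, use the first part and the Cauchy--Schwarz inequality. This gives
\[
\KL(P_\beta\|Q)\leq C\delta^2n^2/m+C\delta^2ne^{-m/64}\leq C\delta^2n^2/m.
\]
In all cases, therefore, $\KL(P_\beta\|Q)\leq C\delta^2n\min\{1,n/m\}$. So (\ref{fano}) holds with
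\begin{align}
\delta^2=c\min\Big\{\frac1{T^2},\ r+\frac{ps\log p}{N^2T^2}\Big\},\label{delta}
\end{align}
which is at least a constant times the second term of $r_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
In case (1), compactness gives $\min_{M\in\cM}\max_{k<t}|M_{k,t}|>0$. The matrices in $\cW$ with a single nonzero entry show that A3 holds with $\rho$ equal to this number divided by $T$. Now apply Theorem \ref{upper}.

In case (2), the upper bound is again Theorem \ref{upper}. For the lower bound, use Step 3 of the preceding proof, with $\nu_1,\dots,\nu_T$ the diagonal entries of the given interior point. By (\ref{near}), the laws constructed there belong to $\cP(\cM)$ when $\kappa$ is small. Since $T$ is fixed and $s\log p=o(N)$, (\ref{delta}) has the stated order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{long}]
For large $N$ the conditions of Theorems \ref{upper} and \ref{lower} hold, and $ps\log p\geq N^2$. Hence $r_0=r_2\asymp N^{a_2+a_3-1-a_1}+N^{-2a_1}$, which tends to zero. The first term dominates exactly when $a_1+a_2+a_3\geq1$.
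\end{proof}

\end{document}
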